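\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
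\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Cdim}{Cdim}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\HOM}{\overline{\mathrm{Hom}}}

\begin{document}

\title[Perverse coherent t-structures in noncommutative geometry]{Perverse coherent t-structures on noncommutative projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vit\'oria described the perverse coherent t-structures of a smooth projective scheme by chains of torsion classes, and conjectured that his construction preserves coherence on noncommutative projective planes which are finite over their centres. We prove the conjecture for every noetherian connected graded algebra with an Auslander balanced dualising complex. For all noetherian connected graded PI algebras, and for all noncommutative projective planes, we determine exactly which finite chains of hereditary torsion classes give a t-structure on the coherent derived category. The criterion fails for a noncommutative $\Pbb^3$.
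\end{abstract}

\maketitle

\section{Introduction}

A t-structure $(\Dcal^{\leq 0},\Dcal^{\geq 0})$ on a triangulated category (\cite{BBD}) can be recovered from its aisle $\Dcal^{\leq 0}$. A strictly full subcategory with $\Dcal^{\leq -1}:=\Dcal^{\leq 0}[1]\subseteq \Dcal^{\leq 0}$ is an aisle when every object $F$ fits in a triangle
\[
F'\longrightarrow F\longrightarrow F''\longrightarrow F'[1]
\]
with $F'\in\Dcal^{\leq -1}$ and $\Hom(\Dcal^{\leq -1},F'')=0$. For subcategories defined by supports, such triangles are easy to find among quasi-coherent complexes. The difficulty is to decide whether $F'$ and $F''$ are coherent when $F$ is.

Let $X$ be a projective scheme over a field $\Kbb$, and let $p$ be an integer valued function on its points such that $0\leq p(y)-p(x)\leq \dim x-\dim y$ whenever $y\in\bar x$. By a theorem of Deligne, Bezrukavnikov and Arinkin (\cite{Be}, \cite{AB}), the complexes whose derived fibre at each $x$ lies in degrees at most $p(x)$ form an aisle in $\Dcal^b(coh(X))$. For $X$ smooth, Vit\'oria identified this aisle with the coherent part of an aisle built from a chain of torsion classes (\cite{Vi}, Theorem 4.6). His argument takes the coherence of the truncations from \cite{Be}. He made the same construction for Artin-Schelter regular algebras of dimension 3 which are finite over their centres, and there he left coherence as a conjecture (\cite{Vi}, Remark 5.1).

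We fix some notation in order to state our results. Throughout, $R$ is a connected graded $\Kbb$-algebra, noetherian on both sides. We write $Gr(R)$ for the category of graded right modules and $\pi:Gr(R)\to Tails(R)$ for the quotient by the unions of finite dimensional modules (\cite{AZ}). The subcategories of noetherian objects are $gr(R)$ and $tails(R)$. A \textit{point} $x$ is an isomorphism class of indecomposable injectives $E_x$ of $Tails(R)$. Given an integer valued function $p$ on points, let $\Tcal_i$ be the torsion class cogenerated by $\prod_{p(x)\leq i}E_x$. Every finite decreasing chain of hereditary torsion classes, from $Tails(R)$ to $0$, comes from a unique \textit{monotone} function $p$ (definition \ref{def monotone}). Derived fibres make sense in this generality, and the subcategory $\Dcal^{p,\leq 0}$ which they define is always given by Vit\'oria's formula (lemma \ref{fibres}):
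\[
\Dcal^{p,\leq 0}=\{F\in\Dcal^b(tails(R)): H^i(F)\in\Tcal_j,\ \forall i>j\}.
\]
We call $p$ \textit{coherent} if this is an aisle in $\Dcal^b(tails(R))$. For a hereditary torsion class $\Tcal$, the \textit{$\Tcal$-closure} of a torsion-free object $M$ is the largest subobject $L\supseteq M$ of the injective envelope $E(M)$ with $L/M\in\Tcal$. We consider the following \textit{weak Cousin condition}.
\begin{itemize}
\item[(WC)] For all $i$, every noetherian $\Tcal_i$-torsion-free object has a noetherian $\Tcal_{i+1}$-closure.
\end{itemize}

\medskip
\noindent\textbf{Theorem} (Theorems \ref{main PI} and \ref{main planes})
\textit{Suppose that $R$ satisfies a polynomial identity, or that $\Kbb$ is algebraically closed and $R$ is a quadratic Artin-Schelter regular algebra of dimension 3. Then a monotone function $p$ is coherent if and only if it satisfies {\rm (WC)}. In the first case, this happens if and only if}
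\[
\min_{y\in B}\,p(y)\leq p(x)+1\quad\textit{for every point $x$ and every branch $B$ of $x$.}
\]

The branches of $x$ are explicit finite sets of points of dimension $\dim x-1$, one for each prime divisor on the normalised centre of a trace ring (definition \ref{def branch}). On a scheme they are singletons, and we recover the usual inequalities. In general only one point of each branch is constrained, so the values of a coherent function can be arbitrarily far apart, even on a curve (remark \ref{orders}). In the PI case we do not assume that $R$ is regular, prime, generated in degree 1 or finite over its centre. The torsion classes need not be closed under shifts of the grading.

There is a sufficient condition for a much larger class of algebras. Write $x\preceq y$ if there is a chain of nonzero maps between indecomposable injectives leading from $E_x$ to $E_y$.

\medskip
\noindent\textbf{Theorem} (Theorem \ref{main Auslander} and corollary \ref{conjecture})
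\textit{Suppose that $R$ has an Auslander balanced dualising complex. If $p$ is monotone and}
\[
p(y)-p(x)\leq\max\{1,\dim x-\dim y\}\quad\textit{whenever }x\preceq y,
\]
\textit{then $p$ is coherent. In particular, Vit\'oria's conjecture holds.}
\medskip

Condition (WC) is always necessary, but it is not sufficient for this larger class. It already fails to be sufficient for the homogenised enveloping algebra of $\mathfrak{sl}_2$. In fact, coherence over Artin-Schelter regular algebras cannot be tested on subchains of bounded length (theorem \ref{counterexample}).

In the commutative setting, criteria of this kind go back to Kashiwara (\cite{Ka}) and Gabber (\cite{Ga}). Alonso, Jerem\'ias and Saor\'in (\cite{AJS}), from whom we borrow the name of (WC), treated rings with a dualising complex, and Takahashi (\cite{Ta}) treated CM-excellent rings of finite dimension. Their results have been extended to schemes (\cite{CLMP}, \cite{Sa}) and to algebraic spaces (\cite{La}). For noncommutative rings, the closest earlier result is due to Yekutieli and Zhang (\cite{YZ2}, Theorem 7.9). It deals with the single function $p=-\dim$ over a ring with an Auslander dualising complex, and its graded version is our starting point. As in \cite{AJS} and \cite{Vi}, we add one torsion class at a time. The use of annihilators in section 4 is modelled on Faltings' approach to the finiteness of local cohomology (\cite{Fa}), which was related to t-structures in \cite{Ta}.

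Section 2 collects facts on points and torsion theories. Section 3 reduces coherence to a finiteness statement and proves the conjecture. Section 4 contains the classification for PI algebras. Section 5 contains the classification for planes and the counterexamples.

\section{Torsion theories and points}

Let $\Gcal$ be a locally noetherian Grothendieck category, such as $Gr(R)$ or $Tails(R)$, and let $\Acal$ be its subcategory of noetherian objects. We use freely the theory of \cite{Gab}. In particular, every injective is a direct sum of indecomposable ones in an essentially unique way. We identify $\Dcal^b(\Acal)$ with the full subcategory of $\Dcal^+(\Gcal)$ of complexes with bounded noetherian cohomology. The symbols $H^i$, $\tau^{\leq i}$ and $\tau^{\geq i}$ refer to the standard t-structure.

Points of $\Gcal$ are defined as in the introduction. The \textit{support} of an object is
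\[
\Supp M=\{x:\Hom(M,E_x)\neq 0\}.
\]
The objects supported in a given set of points form a hereditary torsion class. For a function $p$, the class $\Tcal_i$ consists of the objects supported in $\{x:p(x)>i\}$.

\begin{definition}\label{def monotone}
An integer valued function $p$ on points is \textit{monotone} if it has finite image and every $E_x$ has a nonzero subobject supported in $\{y:p(y)\geq p(x)\}$.
\end{definition}

For monotone $p$, the object $E_x$ is $\Tcal_i$-torsion-free if and only if $p(x)\leq i$. Conversely, take a decreasing chain of hereditary torsion classes with $\Tcal_i=\Gcal$ for $i\ll0$ and $\Tcal_i=0$ for $i\gg 0$. Let $p(x)$ be the least $i$ for which $E_x$ is $\Tcal_i$-torsion-free. A hereditary torsion class is cogenerated by its torsion-free indecomposable injectives, so $p$ is monotone and gives back the chain. From now on $p$ is a monotone function.

Let $\Gcal_x$ be the quotient of $\Gcal$ by the torsion class cogenerated by $E_x$, and write $M\mapsto M_x$ for the quotient functor. The image of $E_x$ is an indecomposable injective cogenerator of $\Gcal_x$. Hence $\Gcal_x$ has a unique simple object $k(x)$. We define
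\[
\Dcal^{p,\leq 0}=\{F\in\Dcal^b(\Acal):\Hom_{\Dcal(\Gcal_x)}(F_x,k(x)[-i])=0,\ \forall x,\ \forall i>p(x)\}.
\]
For quasi-coherent sheaves on a projective scheme $X$, the category $\Gcal_x$ is that of $\Ocal_{X,x}$-modules, and the group above is the $k(x)$-dual of $H^i(Li_x^*F)$. So this is the subcategory studied in \cite{Vi}.

\begin{lemma}\label{fibres}
We have $\Dcal^{p,\leq 0}=\{F\in\Dcal^b(\Acal):H^i(F)\in\Tcal_j,\ \forall i>j\}$.
\end{lemma}
\begin{proof}
Suppose that $F_x\neq0$, and let $s$ be the largest integer with $x\in\Supp H^s(F)$. Then $\Hom(F_x,k(x)[-i])$ is zero for $i>s$ and equals $\Hom(H^s(F)_x,k(x))$ for $i=s$. The latter is nonzero, as a nonzero noetherian object has a simple quotient. Thus both sides are defined by the inequalities $s\leq p(x)$.
\end{proof}

Every $F\in\Dcal^+(\Gcal)$ has a minimal injective resolution $I$, that is, one whose cycles $Z^i(I)$ are essential in $I^i$. It is a direct summand of every injective resolution of $F$. Let $\dep_xF$ be the least $i$ such that $E_x$ is a summand of $I^i$, or $\infty$ if there is none. For a triangle $F'\to F\to F''\to F'[1]$, the mapping cone construction gives
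\begin{equation}\label{depth}
\dep_xF'\geq\min\{\dep_xF,\ \dep_xF''+1\}.
\end{equation}

\begin{lemma}\label{coaisle}
For $F\in\Dcal^+(\Gcal)$ with minimal injective resolution $I$, the following are equivalent:
\begin{enumerate}
\item $\dep_xF\geq p(x)$ for all $x$;
\item $I^i$ is $\Tcal_i$-torsion-free for all $i$;
\item $\Hom(N,F[i])=0$ for all $i$ and all $N\in\Tcal_i$;
\item $\Hom(N,F[i])=0$ for all $i$ and all noetherian $N\in\Tcal_i$.
\end{enumerate}
In this case $\Hom(N,F[i+1])=\Hom(N,Z^{i+1}(I))$ for $N\in\Tcal_i$.
\end{lemma}
\begin{proof}
The implications (1)$\Leftrightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) and the last claim are immediate. Suppose that (2) fails, and take the least $i$ for which it does. By minimality of $I$, there is a nonzero noetherian $N\subseteq Z^i(I)$ in $\Tcal_i$. Since $\Tcal_i\subseteq\Tcal_{i-1}$, we have $\Hom(N,I^{i-1})=0$. So the inclusion gives a nonzero map $N\to F[i]$.
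\end{proof}

Let $\Dcal^{p,\geq0}$ consist of the objects of $\Dcal^b(\Acal)$ satisfying these conditions. The category $\Dcal^{p,\leq-1}=\Dcal^{p,\leq0}[1]$ is defined by the conditions $H^i(F)\in\Tcal_i$, so $\Dcal^{p,\geq0}$ is its right orthogonal. Therefore $p$ is coherent if and only if every object of $\Dcal^b(\Acal)$ is an extension of an object of $\Dcal^{p,\geq0}$ by one of $\Dcal^{p,\leq-1}$. Constant functions are coherent, and adding a constant preserves coherence.

\begin{remark}\label{restrict}
By lemma \ref{coaisle}(3), the objects of $\Dcal^{p,\geq0}$ are right orthogonal to all bounded complexes with $H^i\in\Tcal_i$ for every $i$, noetherian or not. Hence, in the setting of \cite{Vi}, coherence of $p$ means exactly that the t-structure constructed there on $\Dcal^b(Tails(R))$ restricts to $\Dcal^b(tails(R))$.
\end{remark}

\section{Coherent t-structures via torsion theories}

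We shall argue by induction on $\max p-\min p$. Let $n$ be an integer with $p\leq n+1$, and put $p'=\min\{p,n\}$. This function is monotone, and its chain is obtained from that of $p$ by replacing $\Tcal_n$ with $0$. For $F\in\Dcal^{p',\geq0}$ with minimal injective resolution $I$, define
\[
T(F)=\text{the $\Tcal_n$-torsion subobject of }Z^n(I).
\]
By lemma \ref{coaisle}, the natural map $T(F)\to F[n]$ induces isomorphisms
\begin{equation}\label{represent}
\Hom(N,T(F))\cong\Hom(N,F[n]),\qquad N\in\Tcal_n,
\end{equation}
and $T(F)=0$ if and only if $F\in\Dcal^{p,\geq0}$.

\begin{lemma}\label{cone}
Let $F\in\Dcal^{p',\geq0}$. For $M\subseteq T(F)$, let $F_M$ be the cone of $M[-n]\to F$. If $M$ is noetherian, then $F_M\in\Dcal^{p',\geq0}$ and $T(F_M)\cong T(F)/M$.
\end{lemma}
\begin{proof}
Write $T=T(F)$. For any $M\subseteq T$, any $i<n$ and $N\in\Tcal_i$, we have an exact sequence
\[
0\to\Hom(N,F_M[i])\to\Hom(N,M[i+1-n])\to\Hom(N,F[i+1]).
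\]
The middle group vanishes for $i<n-1$. For $i=n-1$ the last map is the inclusion of $\Hom(N,M)$ in $\Hom(N,Z^n(I))$. So $\Hom(N,F_M[i])=0$, which proves the first claim.

Now let $N\in\Tcal_n$. By (\ref{represent}), $\Hom(N,F_T[n])$ is the kernel of $\Ext^1(N,T)\to\Hom(N,F[n+1])$. If an extension $0\to T\to N'\to N\to0$ lies in this kernel, then $T\to F[n]$ extends to $N'$. As $N'\in\Tcal_n$, (\ref{represent}) turns this map into a retraction $N'\to T$. Hence $\Hom(N,F_T[n])=0$. We also have $\Hom(N,F_T[n-1])=0$ by the first paragraph. The octahedral axiom gives a triangle
\[
(T/M)[-n]\to F_M\to F_T\to (T/M)[1-n],
\]
and so $T/M$ represents $\Hom(-,F_M[n])$ on $\Tcal_n$.
\end{proof}

\begin{proposition}\label{criterion}
If $p$ is coherent, then $T(F)$ is noetherian for all $F\in\Dcal^{p',\geq0}$. The converse holds if $p'$ is coherent.
\end{proposition}
\begin{proof}
Let $p$ be coherent and $F\in\Dcal^{p',\geq0}$. Take a triangle $F'\to F\to F''\to F'[1]$ with $F'\in\Dcal^{p,\leq-1}$ and $F''\in\Dcal^{p,\geq0}$. By (\ref{depth}), $F'\in\Dcal^{p',\geq0}$. If $H^i(F')$ is the lowest nonzero cohomology of $F'$, then it lies in $\Tcal_i$ and has a nonzero map to $F'[i]$, so $i\geq n$. As $\Tcal_{n+1}=0$, we get $F'=M[-n]$ with $M\in\Tcal_n$ noetherian. This $M$ represents $\Hom(-,F[n])$ on $\Tcal_n$, whence $M\cong T(F)$.

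Conversely, suppose that $p'$ is coherent. Any object of $\Dcal^b(\Acal)$ is an extension of some $F\in\Dcal^{p',\geq0}$ by an object of $\Dcal^{p',\leq-1}\subseteq\Dcal^{p,\leq-1}$. If $T=T(F)$ is noetherian, then $T[-n]\in\Dcal^{p,\leq-1}$, and $F_T\in\Dcal^{p,\geq0}$ by lemma \ref{cone}. Since $\Dcal^{p,\leq-1}$ is closed under extensions, the octahedral axiom gives the required triangle.
\end{proof}

\begin{proposition}\label{necessary}
Every coherent function satisfies {\rm (WC)}. If $p$ takes values in $\{0,1,2\}$ and satisfies {\rm (WC)}, then it is coherent.
\end{proposition}
\begin{proof}
Let $p$ be coherent, let $M$ be noetherian and $\Tcal_i$-torsion-free, and let $L$ be its $\Tcal_{i+1}$-closure. Take the truncation triangle $F'\to M[-i]\to F''\to F'[1]$. The map $M\to H^i(F'')$ is injective, since its kernel is a quotient of $H^i(F')\in\Tcal_i$. As $\Hom(L/M,F''[i+1])=0$, the map $M\to F''[i]$ extends to $L$. The resulting map $L\to H^i(F'')$ is injective because $M$ is essential in $L$. So $L$ is noetherian.

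For the second claim we apply proposition \ref{criterion} twice. For $\min\{p,1\}$ and $n=0$ we have $T(F)\subseteq H^0(F)$, so $\min\{p,1\}$ is coherent. For $p$ and $n=1$, the object $M=H^0(F)$ is $\Tcal_0$-torsion-free, and there is an exact sequence
\[
0\to E(M)/M\to Z^1(I)\to H^1(F)\to0.
\]
Thus $T(F)$ is an extension of a subobject of $H^1(F)$ by $L/M$, where $L$ is the $\Tcal_1$-closure of $M$. It is noetherian by (WC).
\end{proof}

To study $T(F)$ we use an auxiliary function $\delta$ on points such that $-\delta$ is monotone and coherent. Let $\Gcal_{\leq d}$ be the class of objects supported in $\{x:\delta(x)\leq d\}$. Call an object \textit{$d$-finite} if it has a noetherian subobject with quotient in $\Gcal_{\leq d-1}$. The $d$-finite objects are closed under extensions, because a noetherian subobject of a quotient is the image of a noetherian subobject.

\begin{lemma}\label{devissage}
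Let $-\delta$ be monotone and coherent.
\begin{enumerate}
\item Suppose that $p'$ is coherent and that, for all $d$ and all $F\in\Dcal^{p',\geq0}$ with $T(F)\in\Gcal_{\leq d}$, the object $T(F)$ is $d$-finite. Then $p$ is coherent.
\item Let $F\in\Dcal^{p',\geq0}$ with $T(F)\in\Gcal_{\leq d}$, and put $q=n+d+1-\delta$. Then $T(F)[-n]\to F$ factors through some $F'\in\Dcal^b(\Acal)$ such that, for all $x$ and $j$,
\[
\dep_xF'\geq\min\{p'(x),q(x)\}\qquad\text{and}\qquad \Supp H^j(F')\subseteq\{y:q(y)>j\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We show by induction on $d$ that $T(F)$ is noetherian if it lies in $\Gcal_{\leq d}$. For $d\ll0$ it is zero. In general, choose a noetherian $M\subseteq T(F)$ with $T(F)/M\in\Gcal_{\leq d-1}$. This quotient is $T(F_M)$, so it is noetherian by induction. Since $\Gcal_{\leq d}=\Gcal$ for $d\gg0$, proposition \ref{criterion} applies.

(2) As $q$ is coherent, there is a triangle $F'\to F\to F''\to F'[1]$ with $F'\in\Dcal^{q,\leq-1}$ and $F''\in\Dcal^{q,\geq0}$. We have $q>n$ on $\Supp T(F)$, so $\Hom(T(F),F''[n])=0$ by lemma \ref{coaisle}. This gives the factorisation, and (\ref{depth}) gives the bound on the depth.
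\end{proof}

\begin{proposition}\label{comparison}
Let $-\delta$ be monotone and coherent. If $p$ is monotone and $p(y)-p(x)\leq\max\{1,\delta(x)-\delta(y)\}$ whenever $x\preceq y$, then $p$ is coherent.
\end{proposition}
\begin{proof}
We may assume that $p$ is not constant, and we take $n+1=\max p$. The function $p'$ satisfies the same inequalities, so it is coherent by induction. Let $F$, $d$, $q$ and $F'$ be as in lemma \ref{devissage}(2). We must show that $T=T(F)$ is $d$-finite.

Let $\Sigma$ be the set of points $x$ such that $x\preceq y$ for some $y$ with $p(y)=n+1$ and $\delta(y)=d$. For $x\in\Sigma$ the hypothesis gives $p(x)\geq\min\{n,q(x)\}$, and therefore
\begin{equation}\label{on Sigma}
\dep_xF'\geq\min\{n,q(x)\}.
\end{equation}
Let $\mathcal W$ be the torsion class of objects whose support does not meet $\Sigma$. If $x\notin\Sigma$ then $E_x\in\mathcal W$, and if $x\in\Sigma$ then $E_x$ is $\mathcal W$-torsion-free. So dividing an injective by its $\mathcal W$-torsion part just deletes the summands $E_x$ with $x\notin\Sigma$. Applying this to injective resolutions, we obtain a functor $G\mapsto G_\Sigma$ on $\Dcal^+(\Gcal)$ and a natural map $G\to G_\Sigma$ whose cone has cohomology in $\mathcal W$.

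We claim that $H^j(F'_\Sigma)=0$ for $j<n$. Otherwise, let $H^j(F'_\Sigma)$ be the lowest nonzero cohomology and let $E_x$ be a summand of its injective envelope. Then $\dep_xF'_\Sigma=j$, so $x\in\Sigma$ and $\dep_xF'\leq j$. By (\ref{on Sigma}), $q(x)\leq j$. On the other hand, $x$ lies in $\Sigma\cap\Supp H^j(F'_\Sigma)$, hence in $\Supp H^j(F')$, and so $q(x)>j$. This proves the claim.

Let $K$ be the kernel of $T\to H^n(F')$. By the claim, the composite $K[-n]\to F'\to F'_\Sigma$ is zero, and hence so is $K[-n]\to F\to F_\Sigma$. Let $I$ be the minimal injective resolution of $F$. Since $I^{n-1}_\Sigma$ is a summand of $I^{n-1}$, it receives no nonzero map from $K$. It follows that $K\to I^n\to I^n_\Sigma$ is zero, that is, $K\in\mathcal W$. Every point of $\Supp K$ has $p=n+1$ and $\delta\leq d$, and lies outside $\Sigma$. Thus $K\in\Gcal_{\leq d-1}$. As $T/K$ is noetherian, $T$ is $d$-finite.
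\end{proof}

We return to $\Gcal=Tails(R)$, and write $\HOM$ for the sum of the groups of graded homomorphisms of all degrees. We recall from \cite{YZ1} what we need about a (graded) Auslander balanced dualising complex $\omega$. It is a bounded complex of graded bimodules whose cohomology is finitely generated on both sides. The functors $\Dbb=\mathbf R\HOM(-,\omega)$ are inverse dualities between $\Dcal^b(gr(R))$ and $\Dcal^b(gr(R^{op}))$. By local duality, $\Dbb M$ is the graded $\Kbb$-dual of the local cohomology complex of $M$. For finitely generated modules on either side, put
\[
\Cdim M=\sup\{i:H^{-i}(\Dbb M)\neq0\}.
\]
The Auslander condition gives $\Cdim H^{-i}(\Dbb M)\leq i$. It also gives $\Cdim M=\max\{\Cdim M',\Cdim M/M'\}$ for $M'\subseteq M$ (\cite{YZ1}, Theorem 2.10). The nonzero modules with $\Cdim M=0$ are the finite dimensional ones. Such a complex exists, and $\Cdim=\GK$, if $R$ is PI (\cite{YZ1}, section 5) or Artin-Schelter regular of dimension 3 and generated in degree 1 (\cite{ATV2}, \cite{Le}).

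For $0\neq\pi M\in tails(R)$, put $\dim\pi M=\Cdim M-1$. Let $\dim x$ be the least dimension of a nonzero noetherian subobject of $E_x$. Then $-\dim$ is the monotone function of the chain whose $i$-th class consists of the unions of noetherian objects of dimension less than $-i$. The next lemma is a graded version of \cite{YZ2}, Theorem 7.9.

\begin{lemma}\label{dual}
If $R$ has an Auslander balanced dualising complex, then $-\dim$ is coherent.
\end{lemma}
\begin{proof}
Every object of $\Dcal^b(tails(R))$ is of the form $\pi M$ with $M\in\Dcal^b(gr(R))$. Put $M'=\Dbb\tau^{\geq1}\Dbb M$ and $M''=\Dbb\tau^{\leq0}\Dbb M$, so that there is a triangle $M'\to M\to M''\to M'[1]$. The complex $M'$ is an iterated extension of complexes $(\Dbb N)[j]$ with $N$ a module and $j\geq1$. Hence $\Cdim H^i(M')<-i$ for all $i$.

If $L\in gr(R)$ and $\Cdim L<-i$, then
\[
\Hom(L,M''[i])=\Hom(\tau^{\leq0}\Dbb M,(\Dbb L)[i])=0,
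\]
because $(\Dbb L)[i]$ lies in positive degrees. Let $J$ be the minimal injective resolution of $M''$. By lemma \ref{coaisle} for $Gr(R)$, the module $J^i$ has no nonzero finitely generated submodule with $\Cdim<-i$. The functor $\pi$ preserves injectives (\cite{AZ}, section 7), so $\pi J$ is an injective resolution of $\pi M''$. For $q=-1-\dim$ we conclude that $\pi M'\in\Dcal^{q,\leq-1}$ and $\pi M''\in\Dcal^{q,\geq0}$.
\end{proof}

\begin{theorem}\label{main Auslander}
Suppose that $R$ has an Auslander balanced dualising complex. Every monotone function $p$ with $p(y)-p(x)\leq\max\{1,\dim x-\dim y\}$ for all $x\preceq y$ is coherent. This includes:
\begin{enumerate}
\item the functions with finite image such that $0\leq p(y)-p(x)\leq\dim x-\dim y$ whenever $\Hom(E_x,E_y)\neq0$;
\item the functions $p(x)=f(\dim x)$, where $0\leq f(d)-f(d+1)\leq1$ for all $d$.
\end{enumerate}
\end{theorem}
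\begin{proof}
Combine lemma \ref{dual} and proposition \ref{comparison}. In case (1), the whole of $E_x$ is supported in $\{y:p(y)\geq p(x)\}$, so $p$ is monotone. The inequalities add up along chains of maps. In case (2), each set $\{x:p(x)>i\}$ has the form $\{x:\dim x\leq d\}$, so $p$ is monotone, and the inequality is clear.
\end{proof}

\begin{corollary}\label{conjecture}
Let $R$ be an Artin-Schelter regular algebra of dimension 3, generated in degree 1 and finite over its centre. The perverse quasi-coherent t-structures of \cite{Vi}, section 5, restrict to $\Dcal^b(tails(R))$.
\end{corollary}
\begin{proof}
Write $E_x=\pi E$ with $E$ an indecomposable injective graded module. As $R$ is fully bounded, $\dim x=\GK(R/Ass(E))-1$. So a perversity in the sense of \cite{Vi}, Definition 5.6, is a function satisfying the inequalities of theorem \ref{main Auslander}(1). It has finite image by \cite{Vi}, Lemma 5.9. Now use remark \ref{restrict}.
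\end{proof}

For commutative $R$ generated in degree 1, lemma \ref{fibres} and theorem \ref{main Auslander}(1) give the main theorem of \cite{Vi} without smoothness, together with the existence of the t-structure.

\section{Perverse coherent t-structures for PI algebras}

In this section $R$ satisfies a polynomial identity, and $\delta=\dim$. Our reference for PI rings is \cite{MR}, chapter 13. In a prime graded PI ring, every nonzero graded ideal contains a nonzero homogeneous central element. For a graded module $N$ and a graded ideal $\fa$, we write $N^\fa=\{v\in N:v\fa=0\}$.

\begin{lemma}\label{ext finite}
For $M\in\Dcal^b(gr(R))$ and a graded ideal $\fa$, the cohomology modules of $\mathbf R\HOM_R(R/\fa,M)$ are finitely generated.
\end{lemma}
\begin{proof}
Represent $\Dbb M$ by a bounded above complex $L$ of finitely generated free left modules. Then $M\cong\HOM_{R^{op}}(L,\omega)$, and so
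\[
\mathbf R\HOM_R(R/\fa,M)\cong\HOM_{R^{op}}(L,\mathbf R\HOM_R(R/\fa,\omega)).
\]
By local duality, $\mathbf R\HOM_R(R/\fa,\omega)$ is the balanced dualising complex of $R/\fa$. Its cohomology is bounded and finitely generated on both sides, and the claim follows.
\end{proof}

\begin{lemma}\label{period}
There is $m\geq1$ such that $E_x(m)\cong E_x$ for all points $x$.
\end{lemma}
\begin{proof}
The objects $E_x$ are the images under $\pi$ of the indecomposable injective graded modules $E$ with no nonzero finite dimensional submodule. We show that, for each graded ideal $\fa$, those $E$ with $E^\fa\neq0$ have a common period. A maximal counterexample $\fa$ is prime and different from $R_{\geq1}$. So $R/\fa$ has a nonzero central element $c$ of some degree $e>0$. If $c$ acts injectively on $E^\fa$, then $E$ and $E(e)$ have isomorphic nonzero submodules, and thus $E\cong E(e)$. The remaining modules $E$ have a nonzero element killed by a larger ideal, so they have a common period. This is a contradiction.
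\end{proof}

Fix such an $m$, and let $A=R^{[m]}$ be the quasi-Veronese algebra (\cite{Mo}). Its component $A_k$ consists of the $m\times m$ matrices with $(i,j)$ entry in $R_{km+j-i}$. It is a finitely generated, noetherian, nonnegatively graded PI algebra. Grouping the components of a module in blocks of $m$ gives an equivalence $Gr(R)\cong Gr(A)$, which takes the shift $(m)$ to the shift $(1)$. We identify the two categories. Supports and hereditary torsion classes in $Tails(R)$ are now invariant under shifts of $A$-modules.

The algebra $A$ is fully bounded. Hence its indecomposable injective graded modules correspond, up to shift, to homogeneous primes (\cite{NVO}, Theorem C.I.3.2). So we may identify the points with the homogeneous primes $P$ of $A$ of infinite codimension. For $N\in gr(A)$, the module $A/\Ann N$ embeds in a finite sum of shifts of $N$ (\cite{GW}, chapter 9). It follows that
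\begin{equation}\label{support}
\Supp\pi N=\{P:P\supseteq\Ann N\}\qquad\text{and}\qquad\dim P=\GK(A/P)-1.
\end{equation}
In particular, a function with finite image is monotone if and only if $P\subseteq P'$ implies $p(P)\leq p(P')$.

Let $P$ be a point. The trace ring of $A/P$ is a graded ring, generated over $A/P$ by central elements of the quotient ring. It is a finite module both over $A/P$ and over its own centre, and this centre is a finitely generated domain (\cite{MR}, 13.9.11). Let $C=C_P$ be the normalisation of this centre, and put $\Lambda=\Lambda_P=(A/P)C$. Then $\Lambda$ is a prime graded ring with centre $C$, and it is finite over $A/P$ and over $C$. Clearing denominators and using the Artin-Procesi theorem, we fix a nonzero homogeneous central element $a=a_P$ of $A/P$ such that
\begin{equation}\label{conductor}
a\Lambda\subseteq A/P\qquad\text{and}\qquad\Lambda[a^{-1}]\text{ is an Azumaya algebra over }C[a^{-1}].
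\end{equation}
The Gelfand-Kirillov dimension of a finitely generated graded $\Lambda$-module is the same over $A$, $\Lambda$ and $C$, and it equals the Krull dimension over $C$. For a homogeneous prime $\fq$ of $C$, put $\dim\fq=\GK(C/\fq)-1$. The finitely many primes $\fQ$ of $\Lambda$ lying over $\fq$ are minimal over $\fq\Lambda$, hence homogeneous. Their preimages $\fQ\cap A$ are prime, since $\Lambda$ is generated over $A/P$ by central elements.

\begin{definition}\label{def branch}
For a homogeneous prime $\fq$ of $C_P$ with $\dim\fq\geq0$, put
\[
B(\fq)=\{\fQ\cap A:\ \fQ\text{ a prime of $\Lambda_P$ lying over }\fq\}.
\]
This is a finite nonempty set of points of dimension $\dim\fq$. If $\fq$ has height one, we call $B(\fq)$ a \textit{branch} of $P$.
\end{definition}

The next lemma explains why one point of each branch is enough.

\begin{lemma}\label{annihilate}
Let $P$ be a point, $a=a_P$ and $0\leq d<\dim P$. Let $N$ be a graded $A/P$-module with $\pi N\in\Gcal_{\leq d}$, and suppose that:
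\begin{enumerate}
\item $\Supp\pi N$ contains none of the sets $B(\fq)$ with $\fq\subset C_P$ and $\dim\fq=d$;
\item $\Supp\pi(N^{(a)})$ has only finitely many points of dimension $d$.
\end{enumerate}
Then $\pi(Na^s)\in\Gcal_{\leq d-1}$ for some $s$.
\end{lemma}
\begin{proof}
Consider the graded $\Lambda$-module $N'=\HOM_{A/P}(\Lambda,N)$. Evaluation at homogeneous central generators of $\Lambda$ embeds $N'$, as an $A$-module, in a finite sum of shifts of $N$. So $N'$ satisfies the hypotheses. The image of evaluation at $1$ contains $Na$, because of the maps $\lambda\mapsto v(a\lambda)$ for $v\in N$. We may therefore replace $N$ by $N'$ and assume that $N$ is a $\Lambda$-module.

Let $\fq$ be a homogeneous prime of $C$ with $\dim\fq=d$. The ordinary localisation $N_\fq$ is a union of $\Lambda_\fq$-modules of finite length. Hence it is a module over $\widehat\Lambda=\Lambda\otimes_C\widehat C$, where $\widehat C$ is the completion of $C_\fq$. The simple $\widehat\Lambda$-modules correspond to the primes $\fQ$ over $\fq$. If the simple module of $\fQ$ is a subquotient of $N_\fq$, then $\fQ$ contains the annihilator of a finitely generated graded submodule of $N$, and so $\fQ\cap A\in\Supp\pi N$. By (1), some simple module is not a subquotient of $N_\fq$. As $\widehat\Lambda$ is semiperfect, there is a nonzero idempotent $e\in\widehat\Lambda$ with $N_\fq e=0$.

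Since $C$ is normal and finitely generated over a field, $\widehat C$ is a domain. The element $a$ is regular in $\widehat\Lambda$ by flatness, so $e$ generates a nonzero idempotent ideal of $\widehat\Lambda[a^{-1}]$. By (\ref{conductor}), this ideal comes from a nonzero idempotent ideal of the noetherian domain $\widehat C[a^{-1}]$. It is therefore the whole ring. Thus $\widehat\Lambda e\widehat\Lambda$ contains a power of $a$, and this power kills $N_\fq$.

In particular, if $N_\fq\neq0$ then $(N^{(a)})_\fq\neq0$. In that case there is $\fQ$ over $\fq$ such that $\fQ\cap A$ is one of the finitely many points in (2). Comparing dimensions, we see that $\fQ$ is minimal over $(\fQ\cap A)\Lambda$. So $N_\fq\neq0$ for only finitely many $\fq$ of dimension $d$, and one power $a^s$ kills all these localisations. The minimal primes of the support of a finitely generated graded $C$-module are homogeneous. Hence $\pi(Na^s)\in\Gcal_{\leq d-1}$.
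\end{proof}

\begin{lemma}\label{codimension}
Suppose that every branch of every point $x$ contains a point $y$ with $p(y)\leq p(x)+1$. Let $P$ be a point and $\fq$ a homogeneous prime of $C_P$ with $\dim\fq\geq0$. Then $B(\fq)$ contains a point $y$ with $p(y)\leq p(P)+\dim P-\dim\fq$.
\end{lemma}
\begin{proof}
We use induction on the height $e=\dim P-\dim\fq$ of $\fq$. The case $e=0$ is trivial. For $e>0$, choose a homogeneous prime $\fq_1\subset\fq$ of height $e-1$. By induction there is $\fQ_1$ over $\fq_1$ such that $P_1=\fQ_1\cap A$ has $p(P_1)\leq p(P)+e-1$. It suffices to show that $B(\fq)$ contains a branch of $P_1$.

Put $\Lambda_1=\Lambda_P/\fQ_1$ and $d=\dim\fq=\dim P_1-1$. Consider the $A/P_1$-module
\[
N=\bigoplus_{k\geq1}\Lambda_1/\fq^k\Lambda_1.
\]
Each summand is killed by a product of primes of $\Lambda_P$ containing $\fq$. Hence $\pi N\in\Gcal_{\leq d}$, and the points of dimension $d$ in its support belong to $B(\fq)$. Let $a=a_{P_1}$, which is central in $\Lambda_1$. For every $s$, the element $a^s$ is nonzero in $(\Lambda_1)_\fq$, because $\Lambda_1$ is prime. By Krull's intersection theorem $(Na^s)_\fq\neq0$, and so $\pi(Na^s)\notin\Gcal_{\leq d-1}$. Therefore hypothesis (1) of lemma \ref{annihilate} fails for $P_1$ and $N$, as required.
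\end{proof}

\begin{theorem}\label{main PI}
Let $R$ be a noetherian connected graded PI algebra over a field, and let $p$ be a monotone function on the points of $Tails(R)$. The following are equivalent:
\begin{enumerate}
\item $\Dcal^{p,\leq0}$ is an aisle in $\Dcal^b(tails(R))$;
\item $p$ satisfies {\rm (WC)};
\item every branch of every point $x$ contains a point $y$ with $p(y)\leq p(x)+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) is part of proposition \ref{necessary}.

(2)$\Rightarrow$(3). Let $P$ be a point, put $i=p(P)$, and suppose that $p\geq i+2$ on a branch $B(\fq)$ of $P$. Let $M_k$ be the reflexive hull over $C$ of $\Lambda\cdot(C:\fq^k)$, taken in the quotient ring of $\Lambda$. These are finitely generated graded $\Lambda$-modules. The chain $M_0\subset M_1\subset\cdots$ is strictly increasing after localising at $\fq$, and hence also after applying $\pi$. Every nonzero $A$-submodule of $M_k$ has annihilator $P$, so $\pi M_k$ is $\Tcal_i$-torsion-free. As $M_0$ is reflexive, $\fq$ is the only associated prime of $M_k/M_0$ for $k>0$. This module thus embeds in its localisation at $\fq$, and so it is killed by a product of primes lying over $\fq$. By (\ref{support}) and monotonicity, $\pi(M_k/M_0)\in\Tcal_{i+1}$. The whole chain therefore embeds in the $\Tcal_{i+1}$-closure of $\pi M_0$, contradicting (WC).

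(3)$\Rightarrow$(1). Condition (3) is inherited by the graded factor rings of $R$, with the same $m$. By noetherian induction, we may assume that $p$ is coherent on $Tails(R/\fa)$ for all nonzero graded ideals $\fa$. We may also assume that $p$ is not constant, and we take $n+1=\max p$. The function $p'$ satisfies (3), so it is coherent by induction on $\max p-\min p$. Let $F\in\Dcal^{p',\geq0}$ have minimal injective resolution $I$, and write $T=T(F)=\pi N$.

\medskip
\textit{Step 1: $\pi(N^\fa)$ is noetherian for every nonzero graded ideal $\fa$ of $R$.}
The functor $(-)^\fa$ induces a right adjoint to the exact inclusion of $Tails(R/\fa)$ in $Tails(R)$. So $I^\fa$ is a complex of injectives of $Tails(R/\fa)$. If $F=\pi M$ with $M\in\Dcal^b(gr(R))$, then $I^\fa\cong\pi\mathbf R\HOM_R(R/\fa,M)$. By lemma \ref{ext finite}, $G=\tau^{\leq n}(I^\fa)$ lies in $\Dcal^b(tails(R/\fa))$. For $L\in Tails(R/\fa)$ and $i\leq n$, adjunction gives $\Hom(L,G[i])=\Hom(L,F[i])$, the first group being computed over $R/\fa$. Hence $G\in\Dcal^{p',\geq0}$ and $T(G)\cong\pi(N^\fa)$. This is noetherian by proposition \ref{criterion}.

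\medskip
\textit{Step 2: the case where $R$ is not prime.}
Choose nonzero graded ideals with $\fa\fb=0$. Then $N/N^\fa$ embeds in $\HOM_R(\fa,N^\fb)$. By step 1, there is a finitely generated $N_0\subseteq N^\fb$ with $\pi(N^\fb/N_0)=0$. The functor $\HOM_R(\fa,-)$ is left exact and preserves unions of finite dimensional modules, so
\[
\pi\HOM_R(\fa,N^\fb)=\pi\HOM_R(\fa,N_0).
\]
This object is noetherian, by lemma \ref{ext finite} and the sequence $0\to\fa\to R\to R/\fa\to0$. Thus $T$ is noetherian, and $p$ is coherent by proposition \ref{criterion}.

\medskip
\textit{Step 3: generic points.}
From now on $R$ is prime, and $h=\GK R-1$. Let $Q$ be the graded simple artinian ring obtained by inverting the nonzero homogeneous central elements of $R$. It is enough to invert those of degree divisible by $m$, and these are central in $A$. So $Q^{[m]}$ is a central localisation of $A$ containing $A$. Its graded modules are semisimple, so it is a product $Q_1\times\dots\times Q_r$ of graded simple artinian rings. The kernels $P_i$ of the maps $A\to Q_i$ are the minimal primes of $A$, and their intersection is zero. They are exactly the points of dimension $h$. We record three facts.
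\begin{itemize}
\item[(a)] If a graded ideal $\fc$ of $A$ is contained in no $P_i$, then $\pi(N^\fc)$ is noetherian. Indeed, $\fc Q^{[m]}=Q^{[m]}$, so $\fc$ contains a nonzero homogeneous central element of $R$, and step 1 applies.
\item[(b)] If $\fc\not\subseteq P_i$, then $\fc$ contains a homogeneous central element $c\notin P_i$ with $cP_i=0$. Indeed, $\fc\cap\bigcap_{j\neq i}P_j$ maps isomorphically onto a nonzero graded ideal of $A/P_i$.
\item[(c)] If $P_i\in\Supp E_y$, then $y=P_i$. Indeed, $E_{P_j}$ is given by a simple graded $Q_j$-module. If $y$ is not one of the $P_j$, then it contains a nonzero homogeneous central element $z$ of $R$. By the Artin-Rees property, $E_y$ is then a union of subobjects killed by powers of $z$.
\end{itemize}

By lemma \ref{devissage}(1), it remains to show that $T$ is $d$-finite if $T\in\Gcal_{\leq d}$. We may assume $0\leq d\leq h$. Suppose first that $d=h$. The kernel $K$ of $T\to H^n(F)$ is a subquotient of $I^{n-1}$. If $P_i\in\Supp K$, then $p(P_i)=n+1$, while $\dep_{P_i}F\leq n-1$ by (c). This is impossible. So $K\in\Gcal_{\leq h-1}$ and $T$ is $h$-finite.

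\medskip
\textit{Step 4: the case $d<h$.}
We shall find, for each $i$, a homogeneous central element $c_i\notin P_i$ of $A$ with $\pi(Nc_i)\in\Gcal_{\leq d-1}$. This finishes the proof. Indeed, for $\fc=\sum c_iA$ the object $\pi(N^\fc)$ is noetherian by (a), and $N/N^\fc$ embeds in a sum of shifts of the modules $Nc_i$. Let $q$ and $F'$ be as in lemma \ref{devissage}(2), and note that $q(P_i)=n+d+1-h\leq n$.

Suppose that $p(P_i)\geq q(P_i)$. Then $\dep_{P_i}F'\geq q(P_i)$, so by (c) we have $P_i\notin\Supp H^j(F')$ for $j<q(P_i)$. The same holds for $j\geq q(P_i)$ by the choice of $F'$. By (\ref{support}) and (b), a homogeneous central element outside $P_i$ kills all the cohomology of $F'$. Since $F'$ is bounded, a power $c_i$ of it, of degree $e$ say, acts as the zero morphism $F'(-e)\to F'$. The map $T\to F[n]$ factors through $F'[n]$, so its composite with $c_i:T(-e)\to T$ is zero. As $T(-e)\in\Tcal_n$, (\ref{represent}) shows that $\pi(Nc_i)=0$.

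Suppose instead that $p(P_i)<q(P_i)$, that is, $p(P_i)+h-d\leq n$. By (b) there is a homogeneous central $b\notin P_i$ with $bP_i=0$. We apply lemma \ref{annihilate} to the $A/P_i$-module $Nb$, with $a=a_{P_i}$. We have $p=n+1$ on $\Supp T$. By lemma \ref{codimension}, every set $B(\fq)$ with $\fq\subset C_{P_i}$ and $\dim\fq=d$ has a point where $p\leq n$. So hypothesis (1) holds. The module $(Nb)^{(a)}$ is killed by an ideal strictly containing $P_i$, so its image in $Tails(R)$ is noetherian by (a). This gives hypothesis (2). Hence $\pi(Nba^s)\in\Gcal_{\leq d-1}$ for some $s$. Since $bP_i=0$, the product $c_i=ba^s$ is a well defined central element of $A$, and it lies outside $P_i$.
\end{proof}

\begin{remark}\label{orders}
Let $\mathcal L$ be a hereditary order on a smooth projective curve $Y$ over an algebraically closed field, and let $R=\Kbb\oplus\bigoplus_{k>0}\Gamma(Y,\mathcal L(k))$. Then $tails(R)$ is the category of coherent $\mathcal L$-modules, and we may take $m=1$. A branch of the generic point $\eta$ is the set of simple modules over a closed point of $Y$. If $p(\eta)=0$, then $p$ is coherent exactly when, over each closed point, some simple module has $p\leq1$. Over a ramified point, the other simple modules can be given any nonnegative values. So the inequalities of theorem \ref{main Auslander} are not necessary.
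\end{remark}

\section{Noncommutative projective planes and spaces}

In this section $\Kbb$ is algebraically closed and $R$ is generated in degree 1. Let $g\in R$ be a homogeneous regular normal element of positive degree, and put $U=R[g^{-1}]_0$. As $R[g^{-1}]$ is strongly graded, we have exact functors
\[
j^*(\pi M)=M[g^{-1}]_0,\qquad j_*V=\pi(V\otimes_UR[g^{-1}])
\]
between $Tails(R)$ and $U$-modules. Here $j_*$ is fully faithful and right adjoint to $j^*$. The kernel of $j^*$ consists of the $g$-power torsion objects.

\begin{lemma}\label{affine}
Let $V$ be a finite dimensional $U$-module. Then $j_*V$ is noetherian and has no nonzero $g$-power torsion quotient. For all $F\in\Dcal^b(Tails(R))$ we have $\Hom(j_*V,F)\cong\Hom_{\Dcal(U)}(V,j^*F)$.
\end{lemma}
\begin{proof}
The part of $V\otimes_UR[g^{-1}]$ in nonnegative degrees is generated by $V$, so $j_*V$ is noetherian. A $g$-power torsion quotient is thus killed by a power of $g$, and it is zero because $(j_*V)g=j_*V$. By the Artin-Rees property of $gR$, the $g$-power torsion objects are closed under injective envelopes. Hence $\Ext^i(j_*V,K)=0$ for all $i$ and all such objects $K$. The cone of $F\to j_*j^*F$ has $g$-power torsion cohomology, so the last claim follows by adjunction.
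\end{proof}

It follows that $j_*$ identifies the finite dimensional simple $U$-modules with the simple objects which have bounded Hilbert function and are not killed by $g$.

Let $R$ be a quadratic Artin-Schelter regular algebra of dimension 3. It is a noetherian domain of global dimension 3 with Hilbert series $(1-t)^{-3}$. By \cite{ATV1} and \cite{AV}, either $Tails(R)\cong Qcoh(\Pbb^2)$, or there is a normal element $g\in R_3$ such that $Tails(R/gR)$ is the category of quasi-coherent sheaves on a plane cubic. In the second case, $U$ is either a simple ring or an Azumaya algebra over its centre (\cite{ATV2}, Theorem 7.3).

Write $\Ocal=\pi R$. The objects $\Ocal(k)$ have the same cohomology as on $\Pbb^2$ (\cite{AZ}, Theorem 8.1). The Ext groups of $tails(R)$ are finite dimensional and vanish above degree 2. Let $\chi$ be the Euler form. Suppose that $M$ and $N$ have Hilbert polynomials of degree at most 1, with linear coefficients $e(M)$ and $e(N)$. A finite free resolution gives $[M]=\sum m_i[\Ocal(-i)]$ with $\sum m_i=0$ and $\sum im_i=-e(M)$. Therefore
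\begin{equation}\label{euler}
\chi(M,N)=-e(M)e(N)\qquad\text{and}\qquad\chi(M,\Ocal(k))=\chi(M,\Ocal)-k\,e(M).
\end{equation}

\begin{theorem}\label{main planes}
Let $R$ be a quadratic Artin-Schelter regular algebra of dimension 3. A monotone function $p$ is coherent if and only if it satisfies {\rm (WC)}. In this case $\max p-\min p\leq2$.
\end{theorem}
\begin{proof}
Assume (WC). By proposition \ref{necessary}, it is enough to prove the last assertion. The graded quotient division ring of $R$ gives a point $\eta$, and $E_\eta$ is the injective envelope of every $\Ocal(k)$. We may assume that $p(\eta)=0$. A nonzero subobject of $E_\eta$ contains copies of $\Ocal(-k)$ for all large $k$, and these objects generate $Tails(R)$. So monotonicity gives $p\geq0$. Moreover, each $\Ocal(k)$ is $\Tcal_0$-torsion-free, and the noetherian objects of $\Tcal_0$ have dimension at most 1.

We show next that the nonzero noetherian objects of $\Tcal_1$ have dimension 0. Suppose that $M\in\Tcal_1$ has dimension 1. Let $L$ be the $\Tcal_1$-closure of $\Ocal(k)$, which is noetherian by (WC). Both $L$ and $E_\eta/L$ are $\Tcal_1$-torsion-free. Hence $\Hom(M,L)=\Ext^1(M,L)=0$, and so $\chi(M,L)\geq0$. But (\ref{euler}) gives
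\[
\chi(M,L)=\chi(M,\Ocal(k))+\chi(M,L/\Ocal(k))\leq\chi(M,\Ocal)-k\,e(M),
\]
which is negative for large $k$. This proves the claim. By (WC), every noetherian object without subobjects of dimension 0 now has a noetherian $\Tcal_2$-closure.

It remains to show that $\Tcal_2=0$. Otherwise $\Tcal_2$ contains a simple object $S$ of dimension 0. Suppose first that $S$ is the skyscraper sheaf of a point $y$ of $\Pbb^2$ or of the cubic. Choose an integral curve $Y$ through $y$ in that scheme. The $\Tcal_2$-closure of $\Ocal_Y$ contains the direct image of $\Ocal_{Y\setminus\{y\}}$, which is not noetherian. This is a contradiction.

In the remaining case $S=j_*V$, with $V$ a finite dimensional simple $U$-module. The infinite dimensional domain $U$ is then not simple. So it is an Azumaya algebra over a noetherian domain $Z$ which is not a field. Let $\fn$ be the maximal ideal of $Z$ which kills $V$, and choose a prime $\fp\subset\fn$ such that $\fn/\fp$ has height one. Take a noetherian $M\subseteq j_*(U/\fp U)$ with $j^*M=U/\fp U$. It has no subobject of dimension 0, so its $\Tcal_2$-closure $L$ is noetherian. Then $(j^*L)_\fn$ is a finitely generated $Z_\fn$-module of dimension 1. By lemma \ref{affine}, $\Ext^i_U(V,j^*L)=\Ext^i(S,L)=0$ for $i=0,1$. Now $U$ is projective over $Z$, and $U/\fn U$ is a sum of copies of $V$. Hence $\Ext^i_Z(Z/\fn,j^*L)=0$ for $i=0,1$. Thus a module of dimension 1 has depth at least 2, which is absurd.
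\end{proof}

Finally, we show that the criterion does not extend to higher dimensions. Let $\Kbb$ have characteristic zero, let $r\geq1$, and put $\fg=\mathfrak{sl}_{r+1}$. Let $R$ be the Rees algebra of the enveloping algebra $U(\fg)$, with homogenising element $g$, so that $U=U(\fg)$. Since $R/gR$ is a polynomial ring, $R$ is a noetherian Artin-Schelter regular algebra of dimension $\dim\fg+1$, and it has an Auslander balanced dualising complex (\cite{YZ1}, section 5). For $r=1$ it defines a noncommutative $\Pbb^3$.

Let $V$ range over the finite dimensional simple $U$-modules, and let $\Tcal$ be the class of direct sums of the simple objects $j_*V$. By Weyl's theorem and lemma \ref{affine}, this is a hereditary torsion class. Let $p_k$ be the monotone function of the chain with
\[
\Tcal_{-1}=Tails(R),\qquad\Tcal_0=\dots=\Tcal_{k-1}=\Tcal,\qquad\Tcal_k=0.
\]

\begin{theorem}\label{counterexample}
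The function $p_k$ is coherent for $k\leq r+1$. The function $p_{r+2}$ satisfies {\rm (WC)} but is not coherent.
\end{theorem}
\begin{proof}
Let $M$ be a finitely generated $U$-module and $n\leq r$. We claim that $\Ext^n_U(V,M)$ is finite dimensional, and zero for all but finitely many $V$. Consider the duality $\Dbb=\mathbf R\Hom_U(-,U)[\dim\fg]$. It gives a bijection between the finite dimensional simple right and left modules. As $U$ is Auslander regular and Cohen-Macaulay, $N_l=H^{-l}(\Dbb M)$ vanishes for $l<0$ and satisfies $\GK N_l\leq l$. The group $\Ext^n_U(V,M)=\Hom(\Dbb M,(\Dbb V)[n])$ is filtered by subquotients of the finite dimensional spaces $\Ext^{n-l}(N_l,\Dbb V)$ with $0\leq l\leq n$.

By Gabber's inequality (\cite{KL}, Theorem 9.11), $\GK(U/\Ann N_l)\leq2\GK N_l\leq2r$. So the associated graded ideal of $\Ann N_l$ defines a closed cone in $\fg^*\cong\fg$, stable under conjugation and of dimension at most $2r$. Nonzero conjugacy classes in $\mathfrak{sl}_{r+1}$ have dimension at least $2r$, and the multiples of a non-nilpotent matrix meet infinitely many classes. Hence the cone consists of nilpotent matrices. Taking invariants, which is exact here, we see that $\Ann N_l$ meets the centre of $U$ in an ideal of finite codimension. The modules $\Dbb V$ have distinct central characters, and the claim follows.

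Now let $n\leq r$ and $p=p_{n+1}$, so that $p'=p_n$. Any $F\in\Dcal^{p',\geq0}$ has cohomology in nonnegative degrees. By (\ref{represent}) and lemma \ref{affine}, the multiplicity of $j_*V$ in the semisimple object $T(F)$ is the dimension of $\Hom(V,j^*F[n])$. So $T(F)$ has finite length by the claim. By proposition \ref{criterion} and induction, $p_k$ is coherent for $k\leq r+1$. In particular $p_2$ satisfies (WC), and this condition is the same for all $p_k$ with $k\geq2$.

Let $\fh\subset\fg$ be the annihilator of a nonzero vector of $\Kbb^{r+1}$. It is a unimodular Lie algebra, isomorphic to $\mathfrak{sl}_r\ltimes\Kbb^r$, of codimension $r+1$. Take a noetherian object $F$ with $j^*F=U/\fh U$. Since $U$ is free over $U(\fh)$, we have
\[
\Ext^i(j_*V,F)\cong\mathrm{Tor}^U_{\dim\fg-i}(U/\fh U,\Dbb V)\cong H_{\dim\fg-i}(\fh,\Dbb V).
\]
This vanishes for $i\leq r$, so $F\in\Dcal^{p_{r+1},\geq0}$. For $i=r+1$ it is the space of $\fh$-invariants of $\Dbb V$, which is nonzero whenever $\Dbb V$ is a symmetric power of $\Kbb^{r+1}$. Thus $T(F)$, formed with $n=r+1$, is not noetherian. By proposition \ref{criterion}, $p_{r+2}$ is not coherent.
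\end{proof}

\end{document}
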